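\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\nxt}{\operatorname{next}}
\newcommand{\hub}{\mathsf{hub}}
\newcommand{\wait}{\mathsf{wait}}
\newcommand{\start}{\mathsf{start}}
\newcommand{\guess}{\mathsf{guess}}
\newcommand{\Ds}{D_{\mathrm{safe}}}
\newcommand{\pI}{Player~I}
\newcommand{\pO}{Player~O}

\title{Optimal Lookahead in Regular Infinite Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how far the second player of a regular infinite game must look
ahead in order to win, given that she can win with some finite lookahead.
For deterministic parity automata with $n$ states and $m$ colors, the known
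bounds are $2^{\Omega(n)}$ and $2^{O(n^2m)}$. We show that the worst case is
$\Theta(m)^n$ for all $2\le m\le n$, and that it is $\Theta(4^n)$ for safety
automata. The upper bound extends to arbitrary deterministic Muller automata,
where the worst case is $\Theta(n)^n$ and only a doubly exponential bound was
known. As a consequence, games with lookahead and Rabin, Streett or Muller
conditions can be solved in exponential time. We also show that lookahead
$2^{\Theta(n\log m)}$ is needed already over the Boolean alphabet.
\end{abstract}

\section{Introduction}

A reactive system can be viewed as a strategy in an infinite game. \pI{}
produces an input stream $a_0a_1\cdots$, \pO{} produces an output stream
$b_0b_1\cdots$, and she wins if the pair of streams belongs to a given
$\omega$-regular language. In the classical setting of B\"uchi and
Landweber~\cite{BL69} she has to choose $b_i$ on the basis of
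$a_0\cdots a_i$. If the system has an input buffer, she may instead use
$a_0\cdots a_{i+d}$ for some \emph{delay}, or \emph{lookahead}, $d$. More
liberally still, she may use any continuous operator from input streams to
output streams.

Games with constant delay go back to Hosch and Landweber~\cite{HL72}.
Holtmann, Kaiser and Thomas~\cite[Theorem~6.4]{HKT12} proved that continuous
operators give no additional power. If the winning condition is recognized by
a deterministic parity automaton with $n$ states and $m$ colors and has a
continuous solution, then it has a solution with delay less than
$2\cdot2^{(mn)^{2n}}$. Klein and Zimmermann~\cite{KZ16} reduced this to a
single exponential, and their method gives $2^{O(n^2m)}$
(see~\cite{Zim17,Zim22}). They also proved a lower bound $2^{\Omega(n)}$,
which holds already for safety automata. For Rabin, Streett and Muller
automata the known upper bounds on the delay and on the time needed to
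determine the winner are doubly exponential. Whether these automata are really
harder than parity automata is posed as an open problem
in~\cite{Zim22,WZ22}.

Our main result determines the worst-case delay. For parity automata it lies
between $(m/6)^n$ and $(13m)^n$ for all large $n$ and all $2\le m\le n$. Thus
the exponent is $n\log_2m+O(n)$, and neither of the previous bounds has the
right order. For safety automata we determine the delay up to a constant
factor: it is $\Theta(4^n)$. The upper bound holds for every deterministic
Muller automaton, with $m$ replaced by the height of its Zielonka tree, which
is at most $n$. Its proof also yields an exponential-time algorithm. So in both
respects Muller automata are no harder than parity automata. Finally, we give
lower bounds over the Boolean alphabet. They show that exponential delay is
needed for safety automata of linear size over a fixed alphabet, which was left
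open in~\cite{KZ16}.

As in~\cite{HKT12,KZ16}, we cut the input into blocks and pump each block in
order to simulate a strategy with large lookahead. In those papers pumping
preserves the behavior of the block from \emph{every} state. This is a matrix,
which explains the exponent $n^2$. We preserve only a bounded number of vectors
at a time, and let \pO{} narrow down her choice over polynomially many blocks.
The passage from many candidates to two is similar in spirit to the two-token
argument of Bagnol and Kuperberg~\cite{BK18}. For Muller conditions we use the
standard cyclic traversal of the Zielonka tree~\cite{Zie98,DJW97,CCFL24}. The
registers in our lower bounds develop the ``bad pairs'' of~\cite{KZ16}.

The paper is structured as follows. Sections~\ref{sec:prelim}
and~\ref{sec:delay} fix notation and state the results.
Section~\ref{sec:safety} treats safety conditions, where the main idea appears
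in its simplest form. In Section~\ref{sec:round} we define a finite game, the
round game, and in Section~\ref{sec:connect} we connect it to continuous
operators, which proves the upper bound. Section~\ref{sec:lower} contains the
lower bounds, and Section~\ref{sec:conclusion} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

Let $\Sigma_I$ and $\Sigma_O$ be finite alphabets, and let $\B=\{0,1\}$. A
\emph{(deterministic) Muller automaton} $\A=(Q,q_0,\delta,\F)$ has a finite set
$Q$ of states, an initial state $q_0$, a total transition function
$\delta:Q\times(\Sigma_I\times\Sigma_O)\to Q$, and a family $\F\subseteq2^Q$. A
run is \emph{accepting} if the set of states that it visits infinitely often
belongs to $\F$. We write $L(\A)$ for the recognized language and $n$ for
$|Q|$, and we assume $n\ge2$. A \emph{path on} $u\in\Sigma_I^*$ is a sequence of
consecutive transitions with input component $u$ and arbitrary output
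component. Runs on input streams are understood in the same way.

In a \emph{parity automaton} (DPA) with $m$ colors, every state has a color in
$\{0,\dots,m-1\}$, and $\F$ consists of the sets whose largest color is even. A
\emph{safety automaton} is a DPA in which one state, the \emph{rejecting sink},
has color $1$ and cannot be left, and all other states have color $0$. In a
\emph{Rabin automaton} with pairs $(E_1,G_1),\dots,(E_k,G_k)$, the family $\F$
consists of the sets that avoid $E_i$ and meet $G_i$ for some $i$.
\emph{Streett automata} use the complementary family.

The \emph{Zielonka tree}~\cite{Zie98} of $\A$ has its root labeled by $Q$. The
children of a node labeled $X$ are labeled by the maximal non-empty sets
$Y\subseteq X$ such that exactly one of $X,Y$ is in $\F$. Hence, if a non-empty
set $Y\subseteq X$ is contained in the label of no child, then $Y\in\F$ if and
only if $X\in\F$. We fix a cyclic order on the children of each node. A
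\emph{branch} leads from the root to a leaf, and the \emph{height} $h$ of $\A$
is the largest number of nodes on a branch.

Clearly $h\le n$. For a DPA we have $h\le m$, since the largest color decreases
strictly along a branch. For Rabin and Streett automata with $k$ pairs we have
$h\le2k+1$. Indeed, a Rabin pair that accepts two labels on a branch accepts
all labels between them, so it can accept only one.

A \emph{parity game} is played on a finite graph whose moves carry priorities.
\pO{} wins a play if the largest priority that occurs infinitely often is even.
A parity game of size $s$ with $k$ priorities can be solved in time $s^{O(k)}$,
see~\cite{GTW02}.

\section{Operators and Delay Bounds}\label{sec:delay}

An operator $\lambda:\Sigma_I^\omega\to\Sigma_O^\omega$ is a \emph{solution} of
$\A$ if $\binom{\alpha}{\lambda(\alpha)}\in L(\A)$ for all $\alpha$. It is
\emph{continuous} if every letter of $\lambda(\alpha)$ is determined by a finite
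prefix of $\alpha$. By compactness, the length of this prefix can then be
bounded in terms of the position of the letter alone. The operator has
\emph{delay} $d$ if, for all $i$, the letter at position $i$ depends only on
$a_0\cdots a_{i+d}$. Continuous solutions correspond to the winning strategies
of \pO{} in the games with finite delay of~\cite{HKT12}, and solutions with
delay $d$ to her winning strategies in the game with constant delay $d$.

For an automaton with a continuous solution, consider the least $d$ for which
it has a solution with delay $d$. Let $D(n,m)$ be the maximum of this number
over all such DPAs with at most $n$ states and $m$ colors, over arbitrary finite
alphabets. Define $D_\B(n,m)$ in the same way for $\Sigma_I=\Sigma_O=\B$, and
$\Ds(n)$ for safety automata.

In the following sections we prove these results
(Theorems~\ref{thm:upper} and~\ref{thm:main}): \emph{A Muller automaton with
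$n$ states and height $h$ that has a continuous solution has one with delay
$O(n^2)\cdot(6h+12)^n$. Moreover, $D(n,m)=\Theta(m)^n$ and
$\log D_\B(n,m)=\Theta(n\log m)$ for $2\le m\le n$, and
$\Ds(n)=\Theta(4^n)$.}

\section{Safety Conditions}\label{sec:safety}

Let $\A$ be a safety automaton. For $S\subseteq Q$ and $u\in\Sigma_I^*$, let
$Su$ be the set of states reachable from $S$ by paths on $u$. Call $S$
\emph{good} if there is a continuous map $\rho$ that assigns to every input
stream $\alpha$ a run on $\alpha$ which starts in $S$ and avoids the rejecting
sink. The empty set is not good, and $\A$ has a continuous solution if and only
if $\{q_0\}$ is good. If $S$ is good then so is $Su$, as we may drop the first
$|u|$ steps of $\rho(u\alpha)$.

\begin{lem}\label{lem:union}
Let $Y\cup Z$ be good, and assume that the pair $(Yw',Zw')$ is the same for two
distinct prefixes $w'$ of $w$. Then $Yw$ or $Zw$ is good.
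\end{lem}

\begin{proof}
Let $\rho$ witness that $Y\cup Z$ is good. By compactness, the first state of
$\rho(\alpha)$ depends only on the first $k$ letters of $\alpha$, for some $k$.
By repeating the factor between the two prefixes we get a word $\tilde w$ of
length at least $k$ with $Y\tilde w=Yw$ and $Z\tilde w=Zw$. All runs
$\rho(\tilde w\alpha)$ start in the same state, say in $Y$. Dropping their first
$|\tilde w|$ steps shows that $Y\tilde w=Yw$ is good.
\end{proof}

Thus $4^n$ letters suffice to halve a set of candidate states. As long as there
are many candidates, one of them can be decided much faster.

\begin{prop}\label{prop:safeupper}
$\Ds(n)=O(4^n)$.
\end{prop}

\begin{proof}
Let $W$ be the number of pairs $(Y,Z)$ of subsets of $Q$ with
$|Y\setminus Z|\le n/5$. In a random pair, each state lies in $Y\setminus Z$
independently with probability $1/4$. Hence $W\le4^ne^{-n/200}$ by Hoeffding's
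inequality, and $L:=n^2W+2\cdot4^n$ is $O(4^n)$. We claim that for every good
set $S$ and every word $u$ of length $L$ there is a $q\in S$ such that $\{q\}u$
is good.

We maintain a set $T\subseteq S$ and a prefix $v$ of $u$ such that $Tv$ is
good, starting with $T=S$ and $v$ empty. While $|T|\ge5$, let $w$ consist of
the next $nW$ letters of $u$. For each of the $nW+1$ prefixes $w'$ of $w$, the
sets $\{q\}vw'\setminus(T\setminus\{q\})vw'$ with $q\in T$ are pairwise
disjoint, so one of them has at most $n/5$ elements. Consequently two prefixes
yield the same $q$ and the same pair
$(\{q\}vw',(T\setminus\{q\})vw')$. By Lemma~\ref{lem:union} we can replace $v$
by $vw$, and $T$ by $\{q\}$ or by $T\setminus\{q\}$. After at most $n$ such
steps we have $|T|\le4$. Two further applications of the lemma, each to two
halves of $T$ and the next $4^n$ letters, make $T$ a singleton. This proves the
claim.

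Now assume that $\{q_0\}$ is good, and cut the input into words
$u_0,u_1,\dots$ of length $L$. If $\{q_i\}u_i$ is good, then after seeing
$u_{i+1}$ \pO{} finds a state $q_{i+1}\in\{q_i\}u_i$ such that
$\{q_{i+1}\}u_{i+1}$ is good. She outputs a path on $u_i$ from $q_i$ to
$q_{i+1}$. No $q_i$ is the rejecting sink, so this is a solution, and its delay
is $2L-1$.
\end{proof}

\section{The Round Game}\label{sec:round}

From now on, until Section~\ref{sec:lower}, $\A$ is a Muller automaton of
height $h$. We first attach priorities to paths, relative to a branch of the
Zielonka tree.

The root gets priority $h$ or $h-1$, chosen to be even if and only if
$Q\in\F$. Every child gets the priority of its parent minus one. So all
priorities lie in $\{0,\dots,h\}$, and a node has even priority if and only if
its label is in $\F$. For a branch $\ell$ and a state $q$, let $\pi_\ell(q)$ be
the priority of the lowest node on $\ell$ whose label contains $q$. For a
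finite path $\rho$, let $\pi_\ell(\rho)$ be the maximum of $\pi_\ell$ over the
states entered by $\rho$, with value $0$ for the empty path.

Let $z$ be the priority of a node $\nu$ on $\ell$. If $\nu$ is a leaf, put
$\nxt(\ell,z)=\ell$. Otherwise let $\nxt(\ell,z)$ be some fixed branch through
the child of $\nu$ that cyclically follows the child on $\ell$. The branches
$\ell$ and $\nxt(\ell,z)$ share their nodes of priority at least $z$.
Therefore
\begin{equation}\label{eq:next}
\pi_\ell(\rho)>z\quad\text{implies}\quad
\pi_{\nxt(\ell,z)}(\rho)=\pi_\ell(\rho).
\end{equation}
For a number $w$, let $\varphi_z(w)=w$ if $w>z$, and $\varphi_z(w)=0$
otherwise. The next lemma is the usual correctness argument for the cyclic
traversal of the tree. The only change is that a large priority may be
accounted for one step late.

\begin{lem}\label{lem:accept}
Let $\ell_{k+1}=\nxt(\ell_k,z_k)$ for $k\ge1$, and let $z=\limsup z_k$. Let a
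run be cut into finite paths $\rho_1'\rho_1''\rho_2'\rho_2''\cdots$, and put
$w_1=\pi_{\ell_1}(\rho_1')$ and
\[
w_k=\max\bigl\{\varphi_{z_{k-1}}(\pi_{\ell_{k-1}}(\rho_{k-1}'')),\
\pi_{\ell_k}(\rho_k')\bigr\}\qquad(k>1).
\]
Assume that $w_k\le z_k$ for all $k$, and that $w_k=z_k$ whenever $z_k=z$. Then
the run is accepting if and only if $z$ is even.
\end{lem}

\begin{proof}
For large $k$ we have $z_k\le z$, so the branches $\ell_k$ eventually share one
node $\nu$ of priority $z$. Let $X$ be its label, and let $I$ be the set of
states visited infinitely often. For large $k$ we have
$\pi_{\ell_k}(\rho_k')\le w_k\le z$ and
$\pi_{\ell_k}(\rho_k'')\le\max\{z_k,w_{k+1}\}\le z$. Hence $I\subseteq X$.

Let $\nu'$ be a child of $\nu$; in particular $z\ge1$. For large $k$, the child
of $\nu$ on $\ell_k$ advances cyclically if $z_k=z$ and is unchanged otherwise.
So there are infinitely many $k$ such that $z_k=z$ and $\nu'$ lies on $\ell_k$.
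For these $k$ we have $w_k=z$. By~\eqref{eq:next}, one of $\rho_{k-1}''$ and
$\rho_k'$ has priority $z$ with respect to $\ell_k$, and so it enters a state
outside the label of $\nu'$. Thus $I$ is contained in the label of no child of
$\nu$. It follows that $I\in\F$ if and only if $X\in\F$.
\end{proof}

We order the set $K=\{\bot,0,\dots,h\}$ by the preference of \pO:
\[
\bot\prec\cdots\prec3\prec1\prec0\prec2\prec4\prec\cdots.
\]
Of two distinct numbers, the larger one is preferred if and only if it is even.
The symbols $\le$ and $\max$ always refer to the natural order. We write $\vee$
and $\wedge$ for maximum and minimum with respect to $\preceq$. Put
$x\cdot y=\max\{x,y\}$ for numbers, $x\cdot\bot=\bot\cdot x=\bot$, and
$\varphi_z(\bot)=\bot$.

The maps $x\mapsto x\cdot w$ and $\varphi_z$ are monotone for $\preceq$. Indeed,
given two distinct numbers, each map either identifies them, or fixes the larger
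one and keeps the other below it. So $(K,\vee,\cdot)$ is a semiring. It is a
variant of the semiring of~\cite{HKT12}, with the preference order in place of
the natural one.

For $u\in\Sigma_I^*$, let $\mu_\ell(u)\in K^{Q\times Q}$ be the matrix whose
entry $(q,q')$ is the most preferred value $\pi_\ell(\rho)$ of a path $\rho$ on
$u$ from $q$ to $q'$, or $\bot$ if there is no such path. Then
$\mu_\ell(uv)=\mu_\ell(u)\mu_\ell(v)$. \emph{Vectors} are row vectors in $K^Q$,
and $\preceq$, $\vee$ and $\varphi_z$ apply to them entrywise. By $[q]$ we
denote the vector with entry $0$ at $q$ and $\bot$ elsewhere, so $x[q]$ has
entry $x$ at $q$. Put
\[
N=(6h+12)^n,\qquad B=1+(h+1)\bigl(\lceil\log_2n\rceil+h+1\bigr).
\]

A position of the \emph{round game} is a pair $(\ell,U)$ of a branch and a
vector. The game starts with an arbitrary fixed branch and $U=[q_0]$. A round
is played as follows.
\begin{enumerate}
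\item \pI{} chooses $B$ \emph{blocks} $u_1,\dots,u_B\in\Sigma_I^N$.
\item \pO{} chooses an index $t\in\{2,\dots,B\}$ and a state $q$ such that
\[
y:=\bigl(U\mu_\ell(u_1\cdots u_{t-1})\bigr)(q)\ne\bot.
\]
She also chooses the priority $z$ of a node on $\ell$ such that either $z=y$,
or $z$ is odd and $z>y$.
\item The next position is
$\bigl(\nxt(\ell,z),\ \varphi_z([q]\mu_\ell(u_t\cdots u_B))\bigr)$.
\end{enumerate}
\pO{} wins if the largest priority $z$ that she chooses infinitely often is
even. She can always move: $U$ has an entry different from $\bot$, and $y$ lies
between the priorities of the leaf and the root of $\ell$.

\begin{prop}\label{prop:sound}
If \pO{} wins the round game, then $\A$ has a solution with delay $2BN-1$.
\end{prop}

\begin{proof}
\pO{} cuts the input into words of length $BN$ and treats them as moves of
\pI. Let $(\ell_k,U_k)$ be the position before round $k\ge1$, and let
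$q_k,y_k,z_k$ result from her winning strategy in this round. Her index $t$
splits the input of round $k$ into the word $u_k'$ before block $t$ and the
remaining word $u_k''$.

The maximum that defines $y_k$ is attained at some intermediate state. So there
are a path $\rho_{k-1}''$ on $u_{k-1}''$ starting in $q_{k-1}$, and a subsequent
path $\rho_k'$ on $u_k'$ ending in $q_k$, for which the number $w_k$ of
Lemma~\ref{lem:accept} equals $y_k$. (For $k=1$ the first path is empty.)
\pO{} outputs these two paths once she has seen the input of round $k$. This
requires delay at most $2BN-1$. We have $w_k\le z_k$, with equality if $z_k$ is
even. As $\limsup z_k$ is even, the run is accepting by
Lemma~\ref{lem:accept}.
\end{proof}

\section{Connecting Continuous Operators and the Round Game}\label{sec:connect}

We now turn a continuous solution into a winning strategy for the round game.
A block of length $N$ is in general too short to be pumped for two unrelated
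vectors. It is long enough if the two vectors differ by only one step of the
preference order. For $j\in K\setminus\{\bot\}$, let $j^-$ be the predecessor
of $j$ with respect to $\preceq$.

\begin{lem}\label{lem:adjacent}
Let $j\in K\setminus\{\bot\}$, and let $V,V'$ be vectors such that for every
$q$ either $V(q)=V'(q)$ or $(V(q),V'(q))=(j,j^-)$. Then the pair $(VM,V'M)$
takes at most $(3h+6)^n$ values as $M$ ranges over $K^{Q\times Q}$.
\end{lem}

\begin{proof}
We have $V'M\preceq VM$. If the two vectors differ at $q$, then
$(VM)(q)=j\cdot w$ for an entry $w$ of $M$ with $j\cdot w\ne j^-\cdot w$. In
particular $w\ne\bot$. We claim that $w\le j+1$. If $j^-=\bot$, this holds
because $j$ is the largest odd number in $K$. Otherwise $j^-\le j+2$, and
$w\ge j+2$ would make both products equal to $w$.

Hence $(VM)(q)$ is one of $(V'M)(q)$, $j$ and $j+1$. This leaves at most
$3(h+2)$ possibilities for each state.
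\end{proof}

\begin{prop}\label{prop:complete}
If $\A$ has a continuous solution, then \pO{} wins the round game.
\end{prop}

\begin{proof}
Let $\lambda$ be a continuous solution. \pO{} builds a \emph{virtual input} by
replacing each block $u_i$ with a non-empty word $\tilde u_i$. The
\emph{virtual run} is the run of $\A$ on the virtual input and its image under
$\lambda$. It is accepting. She always chooses $\tilde u_i$ so long that the
virtual run is determined up to the beginning of $\tilde u_i$.

\medskip\noindent\emph{Pumping and covering.}
Consider a round with position $(\ell,U)$, and write
$M_{i,i'}=\mu_\ell(u_i\cdots u_{i'-1})$. An input letter $a$ acts on vectors by
$V\mapsto V\mu_\ell(a)$. Given a number $x$, it also acts on sets of states: it
maps $S$ to the set of those $a$-successors $q$ of states in $S$ that satisfy
$\pi_\ell(q)\le x$.

Suppose that the images of some tuple of vectors and sets under the $N+1$
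prefixes of $u_i$ take at most $N$ values. Then two of these images coincide.
So there are arbitrarily long words $\tilde u_i$ that map the tuple to the same
image as $u_i$ does. If \pO{} chooses such a word, we say that she \emph{pumps
$u_i$ for} this tuple.

Let $s_i$ be the state of the virtual run at the beginning of $\tilde u_i$, and
$s_{B+1}$ its state at the end of the round. Let $p_i$ be the priority, with
respect to $\ell$, of its part on $\tilde u_i$. We put $x_{i+1}=\max\{x_i,p_i\}$.
Here $x_1=0$ in the first round, and in later rounds $x_1$ is handed over from
the preceding round as described below. \pO{} knows $s_i$ and $x_i$ as soon as
she has chosen $\tilde u_i$.

A vector $V$ \emph{covers} $i$ if $x_i\preceq V(s_i)$. Since
$(V\mu_\ell(\tilde u_i))(s_{i+1})\succeq V(s_i)\cdot p_i$, we have:
\begin{equation}\label{eq:cover}
\text{if $V$ covers $i$ and $u_i$ is pumped for $V$, then $V\mu_\ell(u_i)$
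covers $i+1$.}
\end{equation}
We shall ensure that $U$ covers $1$ in every round. This is true in the first
round. Assuming it for the present round, we show that \pO{} can choose
$\tilde u_1,\dots,\tilde u_B$, an index $t\ge2$ and a state $q$ such that
\begin{equation}\label{eq:goal}
x_t\preceq(UM_{1,t})(q)\qquad\text{and}\qquad
x_t[q]\,M_{t,B+1}\ \text{ covers }B+1.
\end{equation}

\medskip\noindent\emph{Attempts.}
\pO{} pumps $u_1$ for $U$. She then makes a series of \emph{attempts}, the
first one at index $2$. An attempt starts at an index $t$ such that
$A:=UM_{1,t}$ covers $t$. It works with the number $x:=x_{t-1}$, which she
knows at that time. It is \emph{broken off} after a block $i$ if she learns
that $x_i\ne x$. Note that $x\le x_i\le x_{i+1}$ for $i\ge t$.

For $S\subseteq Q$, let $S\langle i\rangle$ be the set of states reachable from
$S$ by a path on $u_t\cdots u_{i-1}$ of priority at most $x$. If $x_{i+1}=x$
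then $p_i\le x$. Therefore:
\begin{equation}\label{eq:sets}
\text{if $x_{i+1}=x$, $s_i\in S\langle i\rangle$, and $u_i$ is pumped for
$S\langle i\rangle$, then $s_{i+1}\in S\langle i+1\rangle$.}
\end{equation}
During the attempt she maintains a vector $V\preceq A$ and a set $S$ such that,
before block $i$,
\begin{itemize}
\item[(a)] $VM_{t,i}$ covers $i$, and
\item[(b)] if $x_i=x$ then $s_i\in S\langle i\rangle$.
\end{itemize}
For $i=t$ this holds with $V=A$ and $S=\{q\mid x\preceq A(q)\}$. The attempt
has two stages.

The first stage takes $\lceil\log_2n\rceil$ blocks and leaves $V=A$ unchanged.
For block $i$, she splits $S$ into parts $S',S''$ whose sizes differ by at most
one, and pumps $u_i$ for
\[
\bigl(AM_{t,i},\ S'\langle i\rangle,\ S''\langle i\rangle\bigr).
\]
There are at most $(4h+8)^n\le N$ such tuples. If the attempt is not broken
off, then by~(b) the state $s_i$ lies in $S'\langle i\rangle$ or in
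$S''\langle i\rangle$, and she replaces $S$ by the corresponding part.
By~\eqref{eq:cover} and~\eqref{eq:sets}, conditions (a) and~(b) hold for $i+1$.
At the end of this stage $S=\{q\}$ for a state $q$ with $x\preceq A(q)$.

The second stage lowers $V$ from $A$ to $x[q]$. For $j\in K$ define the vector
$A^j$ by
\[
A^j(q')=(x[q])(q')\vee\bigl(A(q')\wedge j\bigr).
\]
Then $A^j=A$ for the most preferred $j$, and $A^\bot=x[q]$. Moreover,
$A^j$ and $A^{j^-}$ satisfy the hypothesis of Lemma~\ref{lem:adjacent}. The
stage takes $h+1$ blocks, one for each $j\ne\bot$, in decreasing order of
preference. If $V=A^j$ before block $i$, she pumps $u_i$ for
\[
\bigl(A^jM_{t,i},\ A^{j^-}M_{t,i},\ \{q\}\langle i\rangle\bigr).
\]
By Lemma~\ref{lem:adjacent}, this tuple has at most $(3h+6)^n\cdot2^n=N$
images. If the attempt is not broken off, then $x_i=x$, and
$s_i\in\{q\}\langle i\rangle$ by~(b). This gives
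$(x[q]M_{t,i})(s_i)\succeq x$, so the vector
$A^{j^-}M_{t,i}\succeq x[q]M_{t,i}$ covers $i$. She replaces $V$ by $A^{j^-}$.
Again (a) and~(b) hold for $i+1$, by~\eqref{eq:cover} and~\eqref{eq:sets}.

Suppose that the attempt is broken off after block $i$, in either stage. This
block was pumped for $VM_{t,i}$, where $V$ is the vector before the block. So
$VM_{t,i+1}$ covers $i+1$, and hence so does $UM_{1,i+1}\succeq VM_{t,i+1}$.
The next attempt starts at index $i+1$ and works with $x_i>x$.

As $x\in\{0,\dots,h\}$, one of the first $h+1$ attempts is completed. By the
choice of $B$ this happens within the round. For the completed attempt we have
$x_t=x$ and $V=x[q]$. \pO{} pumps each remaining block $u_i$ for $x[q]M_{t,i}$.
By~\eqref{eq:cover} this establishes~\eqref{eq:goal}.

\medskip\noindent\emph{The move of \pO.}
Let $x=x_t$ and $y=(UM_{1,t})(q)$. She chooses $t$, $q$ and $z=\max\{x,y\}$.
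Both $x$ and $y$ are priorities of nodes on $\ell$, because $t\ge2$. Since
$x\preceq y$, the number $x$ is odd if $x>y$, and $y$ is even if $y>x$. So the
move is legal, and
\begin{equation}\label{eq:odd}
x\le z,\quad\text{with equality if $z$ is odd.}
\end{equation}
Let $p=\max\{p_t,\dots,p_B\}$. We hand over $\varphi_z(p)$ as the number $x_1$
of the next round. With $w=([q]M_{t,B+1})(s_{B+1})$, the second part
of~\eqref{eq:goal} says that $x\cdot p\preceq x\cdot w$. Applying $\varphi_z$
and using $x\le z$, we obtain $\varphi_z(p)\preceq\varphi_z(w)$. This says that
the vector of the next position covers $1$ in the next round, as required.

Finally, cut the virtual run in round $k$ at the beginning of $\tilde u_t$,
into $\rho_k'$ and $\rho_k''$. The number $w_k$ of Lemma~\ref{lem:accept} is
then the number $x_t$ of round $k$. If $\limsup z_k$ were odd, then
by~\eqref{eq:odd} and Lemma~\ref{lem:accept} the virtual run would be
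rejecting. Hence \pO{} wins the play.
\end{proof}

An operator with constant delay is continuous. So
Propositions~\ref{prop:sound} and~\ref{prop:complete} give the upper bound.

\begin{thm}\label{thm:upper}
For a deterministic Muller automaton $\A$ with $n$ states and height $h$, the
following are equivalent:
\begin{enumerate}
\item $\A$ has a continuous solution.
\item \pO{} wins the round game.
\item $\A$ has a solution with delay $2B(6h+12)^n-1$, where
$B=1+(h+1)(\lceil\log_2n\rceil+h+1)=O(n^2)$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:exptime}
Whether a deterministic Muller automaton has a continuous solution can be
decided in exponential time, for every representation of $\F$ in which
membership can be tested in exponential time. The problem is
\textsc{ExpTime}-complete for Rabin automata, for Streett automata, and for
Muller automata whose family $\F$ is given by a Boolean formula.
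\end{cor}

\begin{proof}
A branch $\ell$ is determined by the function $\pi_\ell$. So there are at most
$(h+1)^n$ branches, the Zielonka tree can be computed in exponential time, and
the round game has at most $(h+2)^{2n}$ positions. A move of \pI{} matters only
through the matrices $\mu_\ell(u_1),\dots,\mu_\ell(u_B)$, for which there are at
most $(h+2)^{n^2B}$ possibilities. The set of matrices of words of length $N$
is obtained from the matrices of letters in $N$ multiplication steps.

We can therefore construct the round game in exponential time, as a parity game
of size $2^{n^{O(1)}}$ with $h+1\le n+1$ priorities, and solve it in
exponential time. The problem is \textsc{ExpTime}-hard already for
deterministic safety automata~\cite{KZ16}.
\end{proof}

\section{Lower Bounds on the Lookahead}\label{sec:lower}

In each of the three constructions below, \pI{} has to keep increasing a
register, and \pO{} profits when he fails to do so. Every automaton has an
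accepting sink of color $0$ and a rejecting sink of color $1$. Other states
have color $0$ unless we say otherwise, and all transitions that we do not
mention lead to the rejecting sink. Where several successors are listed,
\pO{} selects one by her output letter.

\subsection{Safety Automata}

\begin{prop}\label{prop:safelower}
$\Ds(n)\ge4^{n-5}$ for $n\ge6$.
\end{prop}

\begin{proof}
Let $s=n-5$, and let $T_0=\emptyset$, $T_1=\{1\}$, $T_2=\{2\}$ and
$T_3=\{1,2\}$. Note that $t'>t$ implies $T_{t'}\not\subseteq T_t$. The input
letters are the \emph{stop letters} $\#_1,\#_2$ and the pairs $(j,t)$ with
$1\le j\le s$ and $0\le t\le2$. Besides the sinks, the states are $\start$,
$\hub_1$, $\hub_2$ and $c_1,\dots,c_s$. The transitions are as follows.
\begin{itemize}
\item From $\start$, every letter leads to $\hub_1$ or $\hub_2$.
\item On $(j,t)$, the state $\hub_i$ stays, or moves to $c_j$ if
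$i\in T_{t+1}$. The state $c_j$ moves to $\hub_{3-i}$ for some
$i\in\{1,2\}\setminus T_t$. The states $c_{j'}$ with $j'>j$ stay.
\item On $\#_i$, the state $\hub_i$ moves to the accepting sink.
\end{itemize}
Think of a register with $s$ digits in base $4$, initially zero, in which digit
$s$ is the most significant. The letter $(j,t)$ sets digit $j$ to $t+1$ and all
lower digits to $0$. It is a \emph{violation} if digit $j$ was greater than
$t$. Otherwise it increases the register.

We first describe a solution. After the first letter, cut the input into
segments, each ending with its first violation or stop letter, and restart the
register at zero in every segment. A segment has at most $4^s$ letters. If it
ends with $\#_i$, then \pO{} wins by starting it in $\hub_i$. Suppose that it
ends with a violation $(j,t)$, where digit $j$ was $t'>t$. Take
$i\in T_{t'}\setminus T_t$. Starting in $\hub_i$, she can stay there throughout
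the segment. Alternatively, she can move to $c_j$ when the digit $t'$ is written
and reach $\hub_{3-i}$ at the violation. So she can end the segment in
whichever hub the next segment requires. This is a solution with delay
$2\cdot4^s$.

Now consider an operator with delay $d\le4^s-1$. After an arbitrary first
letter, \pI{} plays the $4^s-1$ letters that count from $0$ to $4^s-1$. Here,
at each letter $(j,t)$, digit $j$ equals $t$. These letters determine the first
output letter, which selects some $\hub_i$. While he counts, a run from
$\hub_i$ can be in $c_j$ only if $i\in T_t$ for the current value $t$ of
digit~$j$. So from $c_j$ it can return only to $\hub_i$, and it never visits
$\hub_{3-i}$. He continues with $\#_{3-i}$, and the run is rejected.
\end{proof}

\subsection{Parity Automata}

With more colors, a single state can store a digit with many values, namely the
largest color seen on the way to it. To avoid spending additional states on the
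colors, we use the less significant cells of the register to produce them.

\begin{prop}\label{prop:paritylower}
$D(n,m)\ge(m/2e)^n\cdot2^{-O(\log^2n)}$ for $3\le m\le n$ and large $n$,
uniformly in $m$.
\end{prop}

\begin{proof}
Let $r=\lfloor(m-1)/2\rfloor$. The automaton has \emph{cells} $c_1,\dots,c_s$,
where $s\le n$ is fixed later and $c_j$ has color $\max\{0,2r+1-j\}$. For
$1\le v\le2r$ we write $g_v$ for the cell of color $v$. An \emph{operation} is
a pair $(j,v)$ such that $v\in\{2,4,\dots,2r\}$ and both $g_v$ and $g_{v-1}$
have index less than $j$. In this case $c_j$ has color at most $v-2$. For each
$j$ there are $\min\{r,\lfloor(j-1)/2\rfloor\}$ operations $(j,v)$.

Consider a register with $s$ entries, initially zero. The operation $(j,v)$
sets entry $j$ to $v$ and all lower entries to $0$. It is a \emph{violation} if
entry $j$ was at least $v$. Otherwise it increases the register
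lexicographically. The register has
\[
P=\prod_{j=1}^s\bigl(1+\min\{r,\lfloor(j-1)/2\rfloor\}\bigr)
\]
possible contents. So every sequence of $P$ operations contains a violation,
while some sequence of $P-1$ operations contains none.

The input letters are two stop letters $\#_0,\#_1$ and, for each operation, an
\emph{opening} and a \emph{closing} letter. A \emph{phase} of a run begins in
the initial state $\start$. There the input letter is ignored, and \pO{} moves
to one of the following components.
\begin{itemize}
\item The state $\guess_i$, for $i\in\B$. It stays on all letters other than
stop letters, and moves to $\start$ on $\#_i$.
\item A \emph{monitor}. We number the operations in binary, and have one
monitor with three states for each of the $O(\log n)$ bit positions. It expects
an opening letter, then a closing letter whose operation has the same bit in
this position, and so on. It moves to the rejecting sink on a stop letter, and
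to the accepting sink on any other unexpected letter.
\item The state $\hub$. On the opening letter of $(j,v)$, the state $\hub$
stays or moves to $g_v$, and $c_j$ moves to $g_{v-1}$. On the closing letter of
$(j,v)$, the state $\hub$ stays, $g_v$ moves to $c_j$, and $g_{v-1}$ moves to a
state $\wait$. On both letters the cells $c_{j'}$ with $j'>j$ stay. The state
$\wait$ moves to $\start$ on a stop letter and stays otherwise.
\end{itemize}
There are $s+O(\log n)$ states, so we can take $s=n-O(\log n)$.

Consider a sequence of operations, each given by its opening and closing
letter. A path on it from $\hub$ to $\wait$ leaves $\hub$ at some operation
$(j,x)$ and stays in $c_j$ until the next operation with first component at
least $j$. This operation must have the form $(j,v)$, and it leads to $\wait$.
Conversely, each such pair of operations gives a path. The largest color on the
path is $\max\{x,v-1\}$. It is even if and only if $x\ge v$, that is, if and
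only if $(j,v)$ is a violation.

\pO{} has a solution with delay $2P$. At the beginning of a phase she inspects
the $2P$ letters that follow the ignored one. If some monitor reaches the
accepting sink on them, she chooses this monitor. Otherwise, if they contain a
stop letter, and the first one is $\#_i$, she chooses $\guess_i$. In the
remaining case they form $P$ operations. Then she chooses $\hub$ and follows
the path to $\wait$ given by a violation. The largest color of every completed
phase is even, and an infinite phase ends in $\wait$ or in the accepting sink.

Now consider an operator with delay $d\le2(P-1)$. In each phase, \pI{} plays an
arbitrary letter and then $P-1$ operations without a violation. These letters
determine the component chosen by \pO. He then plays $\#_{1-i}$ if she has
chosen $\guess_i$, and $\#_0$ otherwise. The run is rejected unless it has
passed from $\hub$ to $\wait$. In that case the largest color of the phase is
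odd, and a new phase begins. So the run is not accepting.

Hence $D(n,m)\ge P$. The factor of $P$ with index $j$ is at least
$\frac12\min\{m,j\}\ge jm/(2n)$. Therefore
\[
P\ge s!\Bigl(\frac m{2n}\Bigr)^s\ge\Bigl(\frac m{2e}\cdot\frac sn\Bigr)^s
\ge\Bigl(\frac m{2e}\Bigr)^n2^{-O(\log^2n)}.\qedhere
\]
\end{proof}

\subsection{The Boolean Alphabet}

Over $\B$ a letter cannot address a cell. We therefore let \pI{} write out the
whole register again and again, and compare digits by means of a shift line.

\begin{prop}\label{prop:binary}
For $2\le k\le(m+3)/2$ and large $n$ we have
$D_\B(n,m)\ge k^{\,n-O(k+\sqrt n)}$. For $k=2$ the bound is witnessed by safety
automata.
\end{prop}

\begin{proof}
Let $p\ge2$ and $s=p^2$. A phase begins with three ignored input bits, during
which \pO{} selects one of seven components. The subsequent input is parsed
into \emph{symbols} $0^i1$. Write $i=11t+\tau$ with $0\le\tau<11$, and call $t$
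the \emph{threshold} and $\tau$ the \emph{type} of the symbol. Two types denote
the stop symbols $\#_0$ and $\#_1$. A symbol of one of the other nine types is
a \emph{digit}. Its type specifies a \emph{mode} (keep, raise or free) and a
\emph{mark} ($0$, $1$ or $2$). The \emph{value} of a digit is $t$, $t+1$ or $0$
in these three modes, respectively. The type of a symbol can be read with
$O(1)$ states.

There are four monitors, one for each of the following rules. A monitor moves
to the accepting sink when its rule is broken, and to the rejecting sink on a
stop symbol.
\begin{enumerate}
\item There are no $11k$ consecutive zeros, and all values are less than $k$.
\item The $j$th digit has a non-zero mark if and only if $p$ divides $j$.
\item The $j$th digit with a non-zero mark has mark $2$ if and only if $p$
divides $j$.
\item Cut the digits into \emph{numerals}, each ending with its first mark $2$.
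In each numeral the modes form a word in
$\text{keep}^*\,\text{raise}\,\text{free}^*$.
\end{enumerate}
The monitors need $O(k+p)$ states in total. If all rules are obeyed, then a
numeral consists of $s$ digits. We read their values as a number in base $k$,
most significant digit first.

The components $\guess_0$, $\guess_1$ and $\wait$ work as in the previous
proof, but on symbols, and have $O(1)$ states each. In the seventh component,
$\hub$, the output at the first bit of each symbol determines whether the symbol
is skipped or taken. Skipping a digit leads back to $\hub$, and skipping a stop
symbol leads to rejection. A symbol that is taken is read with $O(k)$ states.
It must be a digit of some value $x$ with $1\le x<k$, and it leads to a state
$c_1^x$ of color $2x-2$.

The run then passes through a line $c_1^x,c_2,\dots,c_{s-1}$, in which it stays
on input $0$ and advances on input $1$. After leaving the line, it reads the
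next symbol with $O(k)$ further states. This is the $s$th symbol after the one
taken. It must be a digit of mode keep or raise with a threshold $t\le k-2$.
The run then enters $\wait$ through a copy of its first state that has color
$\max\{0,2t-1\}$. The largest color on this path is even if and only if $x>t$.

Apart from the rejecting sink, all colors are at most $2k-4\le m-1$. For $k=2$
they are all $0$, so we have a safety automaton. The number of states is
$s+O(k+p)$.

To obtain a solution, \pO{} inspects the $11ks(k^s+1)$ bits that follow the
ignored ones. As before, she chooses a monitor if one of them accepts, and
otherwise the appropriate guess if she sees a stop symbol. In the remaining
case she sees $k^s+1$ numerals that obey the rules. One of them is not larger
than its predecessor. This numeral has a digit of mode keep or raise whose
threshold is less than the value $x$ of the corresponding digit of the
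predecessor. For otherwise its keep digits would be at least as large as the
old digits, its raise digit would be strictly larger, and the number would have
increased. She takes the digit of value $x$ and reaches $\wait$ with an even
largest color.

Now consider an operator with delay $d\le k^{s-1}$. In each phase, \pI{} plays
three arbitrary bits and then the numerals $1,2,\dots,(k-1)k^{s-1}$, with
correct marks. In each numeral he gives the last non-zero digit mode raise, the
earlier digits mode keep, and the later digits mode free (with threshold $0$).
So, from the second numeral on, the threshold of each keep or raise digit equals
the value of the corresponding digit in the preceding numeral. By the end of
this sequence the component chosen by \pO{} is determined. He plays a stop
symbol with threshold $0$, different from her guess if she has made one.

In the last numeral only the first digit can be taken without immediate
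rejection, and it is compared with the stop symbol. So no run is still in the
line when the phase ends. As before, the run is either rejected or completes
the phase with an odd largest color.

Thus the automaton needs delay greater than $k^{s-1}$. Choosing $p$ maximal
such that there are at most $n$ states gives $s\ge n-O(k+\sqrt n)$. (If no
$p\ge2$ fits, then $n=O(k)$ and the claim is trivial.)
\end{proof}

We can now collect the bounds.

\begin{thm}\label{thm:main}
For all sufficiently large $n$ and all $2\le m\le n$ the following hold.
\begin{enumerate}
\item $(m/6)^n\le D(n,m)\le(13m)^n$.
\item For Muller automata with $n$ states, the worst-case delay lies between
$(n/6)^n$ and $(7n)^n$.
\item $\Ds(n)=\Theta(4^n)$.
\item $\log D_\B(n,m)=\Theta(n\log m)$. If $m\le n/\log_2n$, then
$D_\B(n,m)=\Theta(m)^n$.
\end{enumerate}
\end{thm}

\begin{proof}
The upper bounds in 1, 2 and 4 follow from Theorem~\ref{thm:upper}, since
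$h\le m$ for a DPA and $h\le n$ in general. The lower bounds in 1 and 2 follow
from Proposition~\ref{prop:paritylower}, since $2e<6$; for $m=2$ use
Proposition~\ref{prop:safelower}. Item~3 combines
Propositions~\ref{prop:safeupper} and~\ref{prop:safelower}. For the lower
bounds in~4, apply Proposition~\ref{prop:binary} with
$k=\min\{\lfloor(m+3)/2\rfloor,\lceil n/\log_2n\rceil\}$. Then the exponent is
$n-o(n)$, we have $\log k=\Theta(\log m)$, and
$k^{O(k+\sqrt n)}=2^{O(n)}$. If $m\le n/\log_2n$, then moreover $k\ge m/2$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have shown that the delay needed to replace a continuous strategy in a
regular game is $\Theta(m)^n$ in the worst case, and that Muller conditions
cost no more than parity conditions of the same height. Only for safety
automata have we found the exact base of the exponential. In general our bounds
on the base are $m/2e$ and $6m+12$, and we do not know its asymptotic value as a
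multiple of $m$. Over the Boolean alphabet, with more than $n/\log_2n$ colors,
our bounds differ by a factor $2^{O(n\log\log n)}$. Finally, our results
concern the worst case. They do not settle the complexity of computing the
least delay for a given automaton, a question raised in~\cite{Zim22}.

\end{document}
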